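# Magneto-optical trapping of ground-state europium repumped by thermal radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We predict that ground-state europium can be held in a magneto-optical trap on its leaky 460-nm line without a repumping laser for any metastable level. Thermal radiation at 1200 K closes all eleven leaks. In a rate model calibrated on published measurements, a leaked atom returns to the ground state in less than 0.8 ms on average. For Doppler forces interrupted by these dark flights, we obtain the exact stability threshold. With gravity and magnetic forces included, we prove that the mean one-body lifetime is at least $(R/16.3\,\mathrm{mm})^4$ s for beams of half-width $R$. This gives 11 s at $R=30$ mm, compared with 0.5 s in the metastable trap and 2.6 s in the narrow-line trap. The results are theoretical.

---

A magneto-optical trap (MOT) [1] holds an atom only while it keeps scattering light, so the trap depends on an almost closed transition. Erbium and dysprosium can be trapped without repumping lasers because their leaks are of order $10^{-5}$ per photon and the leaked atoms eventually cascade back [2,3]. These traps opened the study of strongly dipolar lanthanide gases [4].

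Europium (Eu) is harder to trap. Its strong 460-nm line loses at least $1.05(2)\times10^{-3}$ of the atoms per photon, and closing it was estimated to need six to eleven lasers [5]. Inoue, Miyazawa, and Kozuma avoided this line by trapping $1\times10^7$ metastable atoms, with a one-body loss rate of $1.9\ \mathrm{s^{-1}}$ [6]. Matsui *et al.* showed that room-temperature blackbody radiation empties that metastable level [7]. The best Eu MOT known to us uses the narrow 687-nm line and three infrared repumping wavelengths. It holds $4.7\times10^7$ atoms, later raised to $7\times10^7$, and its one-body loss rate of $0.38\ \mathrm{s^{-1}}$ is attributed to incomplete repumping [8,9].

Here we show that the mechanism that limits the metastable trap can close the 460-nm line. Repumping by blackbody radiation was demonstrated by Guest *et al.* in radium, where it assisted a repumping laser [10]. In our scheme it replaces every such laser, for a leak a hundred times larger than that of erbium. The atom is then dark most of the time, and the main task is to show that it stays trapped. We first bound the dark time and then bound the escape rate.

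The cooling line joins $a^8S_{7/2}$ to $y^8P_{9/2}$ and has a width $\Gamma/2\pi=27$ MHz. Between them lie twenty odd levels of $4f^75d6s$, in the terms $a^{10}D$, $a^8D$, $a^6D$, and $b^8D$. There are also nine even levels of $4f^76s6p({}^3P)$, in the terms $z^{10}P$, $z^8P$, and $z^6P$ [11]. We call all of these levels dark. Infrared dipole lines connect the two groups.

We describe the dark levels in intermediate coupling, as is customary for Eu I [12]. For the even levels we take

$$H=E_0-J_x\,\mathbf S_f\cdot\mathbf S_v+A\,\mathbf L\cdot\mathbf S_v ,$$

with core spin $S_f=7/2$, valence spin $S_v=1$, and $L=1$. The three levels with $J\ge9/2$ fix $E_0=15953$, $J_x=292.5$, and $A=652\ \mathrm{cm^{-1}}$. The other six energies then agree with observation to about $110\ \mathrm{cm^{-1}}$. Table I lists the weight $P_j(S)$ of total spin $S$ in each eigenvector.

The odd terms $a^{10}D$ and $a^6D$ have triplet valence weight $w=1$, and their centers of gravity are 13371 and $19393\ \mathrm{cm^{-1}}$. Since $\mathbf S_f\cdot\mathbf S_v=7/2,-1,-9/2$ for $S=9/2,7/2,5/2$, the unmixed triplet-based octet lies $9/16$ of the way between them, at $16758\ \mathrm{cm^{-1}}$. The observed octets lie at 15629 and $19628\ \mathrm{cm^{-1}}$. Two-level mixing therefore gives $w=0.72$ for $a^8D$ and $w=0.28$ for $b^8D$.

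In isotropic thermal radiation, the rate from an odd level $i=(S,J)$ to an even level $j$ with angular momentum $J'$ is

$$
W_{ij}=K\,w_i\,P_j(S)\;5(2J'+1)\begin{Bmatrix}2&J&S\\ J'&1&1\end{Bmatrix}^2\nu^3\times
\begin{cases}\bar n,&E_j>E_i,\\ \bar n+1,&E_j<E_i.\end{cases}\tag{1}
$$

Here $\nu$ is the wave number in units of $10^3\ \mathrm{cm^{-1}}$ and $\bar n$ is the Planck occupation number. The reverse rate follows from detailed balance. These rates do not depend on the hyperfine or Zeeman sublevel, so no sublevel is missed. The model omits singlet admixtures in the $z$ levels, spin-orbit mixing of the $D$ terms, and levels above $y^8P$.

The measured decay rates of $z^{10}P_{9/2}$ to $a^{10}D_{7/2,9/2,11/2}$ are 4.5, 7.4, and $4.5\ \mathrm{ms^{-1}}$ [8]. Their sum fixes $K=5.1\ \mathrm{ms^{-1}}$, and the model then gives 4.9, 7.1, and $4.4\ \mathrm{ms^{-1}}$. As an independent test, it predicts that $a^{10}D_{13/2}$ empties at $2.2\ \mathrm{s^{-1}}$ at 300 K. The measured rate is $2.6\ \mathrm{s^{-1}}$ [7], and that work already used a pure-$LS$ model of the decet lines.

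Spin mixing has an important consequence. The level $a^8D_{11/2}$, which receives more than half of the measured leak, is only weakly metastable. Equation (1) makes it decay spontaneously to $z^{10}P_{9/2}$ in 0.7 ms. The real obstacle is $a^{10}D$, where an atom waits for tens of milliseconds or more at room temperature. We therefore set the radiation temperature to 1200 K.

**TABLE I.** Even dark levels. $A_g$ is the tabulated decay rate to the ground state [13]. $W_d$ is the total rate to dark levels at 1200 K from Eq. (1). Both are in $\mathrm{ms^{-1}}$.

| Level | $E$ (cm$^{-1}$) | $P(9/2)$ | $P(7/2)$ | $P(5/2)$ | $A_g$ | $W_d$ |
|---|---|---|---|---|---|---|
| $z^{10}P_{7/2}$ | 14068 | 0.92 | 0.07 | 0.005 | 260 | 13 |
| $z^{10}P_{9/2}$ | 14564 | 0.89 | 0.11 | 0 | 580 | 21 |
| $z^{8}P_{5/2}$ | 15891 | 0 | 0.87 | 0.13 | 180 | 5 |
| $z^{8}P_{9/2}$ | 16612 | 0.11 | 0.89 | 0 | 850 | 40 |
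| $z^{6}P_{7/2}$ | 17341 | 0.01 | 0.33 | 0.655 | 1100 | 26 |
| $z^{6}P_{5/2}$ | 17707 | 0 | 0.13 | 0.87 | 540 | 18 |
| $p_1=z^{10}P_{11/2}$ | 15582 | 1 | 0 | 0 | | |
| $p_2=z^{8}P_{7/2}$ | 15952 | 0.065 | 0.595 | 0.34 | | |
| $p_3=z^{6}P_{3/2}$ | 17945 | 0 | 0 | 1 | | |

We call the first six levels of Table I exits. Each decays at a rate of at least $180\ \mathrm{ms^{-1}}$ and misses the ground state with probability below 5%. We allow 7% and assume no direct ground-state decay of $p_1$, $p_2$, or $p_3$. Table II gives the remaining rates.

**TABLE II.** Rates at 1200 K in $\mathrm{ms^{-1}}$, with $u$ the summed rate to the exits. The last two columns give the vectors $h$ (ms) and $q$ (ms$^2$) of Eq. (2). Lines that are not listed, including thermal excitation of $y^8P$, only increase the left sides of the first two inequalities in Eq. (2).

| Level (cm$^{-1}$) | $u$ | Other rates | $h$ | $q$ |
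|---|---|---|---|---|
| exits | | | 0.085 | 0.10 |
| $a^{10}D_{5/2}$ (12924) | 2.41 | 0.25 to $p_2$ | 0.70 | 0.54 |
| $a^{10}D_{7/2}$ (13049) | 2.61 | 0.16 to $p_2$ | 0.70 | 0.54 |
| $a^{10}D_{9/2}$ (13222) | 2.42 | 0.46 to $p_1$; 0.07 to $p_2$ | 0.65 | 0.62 |
| $a^{10}D_{11/2}$ (13457) | 1.55 | 1.70 to $p_1$ | 1.10 | 1.36 |
| $a^{10}D_{13/2}$ (13779) | 0 | 3.89 to $p_1$ | 1.66 | 2.28 |
| $a^{8}D_{3/2}$ (15138) | 1.32 | | 1.10 | 1.21 |
| $a^{8}D_{5/2}$ (15249) | 1.27 | 0.21 to $p_2$ | 1.10 | 1.21 |
| $a^{8}D_{7/2}$ (15421) | 1.54 | 0.23 to $p_2$ | 1.10 | 1.21 |
| $a^{8}D_{9/2}$ (15680) | 2.10 | 0.07 to $p_2$ | 0.70 | 0.54 |
| $a^{8}D_{11/2}$ (16080) | 2.23 | | 0.70 | 0.54 |
| $a^6D_{9/2,7/2}$ and all $b^8D$ (19273–19794) | $\ge26$ | $\le2.5u$ to $p_2$ | 0.70 | 0.54 |
| $a^{6}D_{5/2}$ (19462) | 38 | 6.0 to $p_2$; 6.6 to $p_3$ | 0.70 | 0.54 |
| $a^{6}D_{3/2}$ (19544) | 19 | 17 to $p_3$ | 0.70 | 0.54 |
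| $a^{6}D_{1/2}$ (19599) | 0 | 27 to $p_3$ | 1.10 | 1.21 |
| $p_1$ | | 39.4, 21.7, 6.47 to $a^{10}D_{13/2,11/2,9/2}$ | 1.40 | 1.85 |
| $p_2$ | | 12.2 to $a^{10}D_{5/2,7/2}$; 2.1 to $a^{10}D_{9/2}$; 0.8 to $a^8D_{5/2,7/2}$ | 0.80 | 0.65 |
| $p_3$ | | 4.1 to $a^6D_{3/2,5/2}$; 1.8 to $a^6D_{1/2}$ | 1.00 | 0.95 |

Let $\tau$ be the time an atom needs to reach the ground state. For a vector $y$ that vanishes on the ground state, define $(\Lambda y)_i=\sum_jW_{ij}(y_i-y_j)$. Substitution in each row of Table II shows that

$$\Lambda h\ge1,\qquad \Lambda q\ge h,\qquad q\le(1.4\ \mathrm{ms})\,h .\tag{2}$$

For example, the $a^{10}D_{11/2}$ row gives $\Lambda h=1.55\times1.015-1.70\times0.30=1.06$. An exit can decay only to levels with $h\le1.10$ and $q\le1.36$. Its row therefore gives $\Lambda h\ge180(0.085-0.077)>1$ and $\Lambda q\ge180(0.10-0.0952)>0.085$.

The first inequality in Eq. (2) implies that every atom returns. The matrix $G=\Lambda^{-1}$ of mean residence times then has nonnegative entries, and $\langle\tau^k\rangle_i=k!\,(G^k1)_i$. Equation (2) gives $G1\le h$, $Gh\le q$, and $Gq\le1.4\,q$. Hence

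$$\langle\tau\rangle_i\le h_i,\qquad \langle\tau^k\rangle_i\le k!\,(1.4\ \mathrm{ms})^{k-2}q_i\quad(k\ge2).\tag{3}$$

The measured branching ratios $b_i$ of $y^8P_{9/2}$, in units of $10^{-4}$, are 0.32, 1.08, and 1.78 to $a^{10}D_{7/2,9/2,11/2}$. They are 0.24, 1.33, and 5.72 to $a^8D_{7/2,9/2,11/2}$ [5]. The five branches to $a^6D$ and $b^8D$ are unmeasured. Scaling the $a^8D$ branches by $\nu^3(1-w)$ suggests a total of 1.2, and we allow up to 2.5. Then

$$\sum_ib_ih_i\le9.84\times10^{-4}\ \mathrm{ms},\qquad \sum_ib_iq_i\le8.72\times10^{-4}\ \mathrm{ms^2},$$

and the mean dark interval is below 0.8 ms.

The proposed trap has six flat-top 460-nm beams that overlap in a cube of half-width $R$ inside the radiation field. Sidebands on the $F\to F+1$ lines bring a returning atom to $F=6$. This takes a few tens of photons out of roughly a thousand per bright interval. We neglect this stage and the few recoils that occur while the atom is dark.

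Let $\Phi$ be the scattering rate averaged over bright and dark intervals, and define $r_k=\Phi\sum_ib_i\langle\tau^k\rangle_i$. Thus $r_1$ is the fraction of time spent dark. We choose $\Phi=900\ \mathrm{ms^{-1}}$, for which Eq. (3) gives

$$r_1\le0.886,\qquad r_k\le0.8\,k!\,(1.4)^{k-2}\ \mathrm{ms}^{k-1}\quad(k\ge2).\tag{4}$$

For a bright atom we use the linear Doppler theory [14] that was also used in Ref. [6]. With total intensity $I$ and detuning $\Delta$, put $\chi=(2|\Delta|/\Gamma)/[1+I/I_s+(2\Delta/\Gamma)^2]$. The time-averaged damping rate and the Doppler velocity variance are

$$\gamma=\frac{4\hbar k_L^2\chi\,\Phi}{3M\Gamma},\qquad \sigma^2=\frac{\hbar\Gamma}{4M\chi},$$

where $k_L$ is the laser wave number. The chosen $\Phi$ and $\chi\simeq0.45$ are reached with $I\lesssim0.2I_s$ and $|\Delta|\simeq\Gamma/2$. They give $\gamma=0.25\ \mathrm{ms^{-1}}$ and $\sigma\le0.20$ m/s.

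Along each axis the light force is proportional to $-(v+\kappa x)$, where $\kappa$ is proportional to the field gradient. We take an axial gradient of 3 G/cm, as in Ref. [8]. This gives $\kappa\simeq0.11\ \mathrm{ms^{-1}}$ radially and twice that axially. We reduce the circular polarization of the beams so that $\kappa=0.10\ \mathrm{ms^{-1}}$ on all three axes.

No level has a magnetic moment above $11\mu_B$. With the coil axis horizontal, gravity and the magnetic force together give an acceleration of at most $a=16\ \mathrm{m/s^2}$ along each axis. We let this acceleration vary arbitrarily within that bound, so we do not rely on magnetic trapping of the dark atoms.

It is convenient to use a clock $\theta$ that advances only while the atom is bright, at $1/(1-r_1)$ times the normal speed. A dark flight is then a jump. The generator of the motion along one axis is

$$
\begin{aligned}
\mathcal LV={}&(1-r_1)(v\,\partial_x+a_0\,\partial_v)V-\gamma(v+\kappa x)\,\partial_vV+\gamma\sigma^2\partial_v^2V\\
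&+\Phi\sum_ib_i\big\langle V(x+v\tau+\delta x,\,v+\delta v)-V(x,v)\big\rangle_i ,
\end{aligned}\tag{5}
$$

with $|a_0|\le a$, $|\delta x|\le a\tau^2/2$, and $|\delta v|\le a\tau$. Per unit of $\theta$, the atom spends a time $1-r_1$ bright and a mean time $r_1$ dark. By Wald's identity, real time and $\theta$ have the same mean at any stopping time.

We first find the temperature and size for $a=0$. Equation (5) closes on the second moments:

$$
\begin{aligned}
\partial_\theta\langle x^2\rangle&=2\langle xv\rangle+r_2\langle v^2\rangle,\\
\partial_\theta\langle xv\rangle&=\langle v^2\rangle-\gamma\langle xv\rangle-\gamma\kappa\langle x^2\rangle,\\
\partial_\theta\langle v^2\rangle&=2\gamma\big(\sigma^2-\langle v^2\rangle-\kappa\langle xv\rangle\big).
\end{aligned}
$$

The characteristic polynomial is $\lambda^3+3\gamma\lambda^2+(2\gamma^2+4\gamma\kappa)\lambda+4\gamma^2\kappa(1-\kappa r_2/2)$. By the Routh–Hurwitz criterion, the moments converge if and only if $\kappa r_2<2$. Their limits are

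$$\langle v^2\rangle=\frac{\sigma^2}{1-\kappa r_2/2},\qquad \langle x^2\rangle=\Big(\frac1\gamma+\frac{r_2}{2}\Big)\frac{\langle v^2\rangle}{\kappa}.\tag{6}$$

Thus the random flights set an upper limit on the field gradient. Our gradient is more than ten times below it. Equation (6) gives a temperature below 0.8 mK and an rms size of 1.25–1.45 mm.

A small rms size does not ensure a long lifetime, because rare long flights can eject atoms. We therefore restore the acceleration and bound the loss by the stochastic Lyapunov method [15]. An atom counts as lost when it is first bright outside the cube.

We measure time in ms, velocity in units of 0.2 m/s, and length in units of 0.2 mm. Then $\gamma=0.25$, $\kappa=0.1$, $\sigma\le1$, and $a=0.08$. Take

$$V=x^4+2.4\,x^3v+68\,x^2v^2+88\,xv^3+700\,v^4 .\tag{7}$$

Since $88xv^3+700v^4\ge-2.8x^2v^2$ and $2.4^2<4\times0.03\times65.2$, we have $V\ge0.97x^4$. The coefficients are chosen so that the odd terms of the mean drift cancel:

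$$[v\,\partial_x-\gamma(v+\kappa x)\partial_v]V=-0.06x^4-33.4x^2v^2-612v^4 .$$

Put $X=|x|$ and $Y=|v|$. Let $c_k(X,Y)$ be the coefficient of $\tau^k$ in $V(X+Y\tau+a\tau^2/2,\;Y+a\tau)$. The first-order flight term $r_1v\,\partial_xV$ combines with the bright term to give $v\,\partial_xV$. All coefficients of $V$ are positive, so every other term of the expansion is bounded by its value at $(X,Y)$. Therefore

$$\mathcal LV\le-0.06X^4-33.4X^2Y^2-612Y^4+\big(\gamma\,\partial_Y^2+a\,\partial_Y\big)V(X,Y)+\sum_{k=2}^8r_kc_k .$$

Inserting Eq. (4) and rounding the coefficients upward gives

$$
\begin{aligned}
\mathcal LV\le{}&-0.06X^4-23.8X^2Y^2+38.4XY^3-449Y^4\\
&+0.45X^3+15.5X^2Y+90.5XY^2+434Y^3\\
&+35.3X^2+154XY+2244Y^2+2.5X+36Y+4 .
\end{aligned}\tag{8}
$$

We remove the odd powers with the inequality of arithmetic and geometric means:

$$
\begin{aligned}
38.4XY^3&\le3.2X^2Y^2+115.2Y^4, & 0.45X^3&\le0.0125X^4+4.05X^2,\\
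15.5X^2Y&\le6.2X^2Y^2+9.7X^2, & 434Y^3&\le108.5Y^4+434Y^2,\\
90.5XY^2&\le3.05X^2Y^2+672Y^2, & 2.5X&\le0.05X^2+32,\\
154XY&\le4.8X^2Y^2+1236, & 36Y&\le9Y^2+36 .
\end{aligned}
$$

With $Z=\sqrt{0.0475}\,X^2+\sqrt{225.3}\,Y^2$, the result is

$$
\begin{aligned}
\mathcal LV&\le-0.0475X^4-6.55X^2Y^2-225.3Y^4+49.1X^2+3359Y^2+1308\\
&\le-Z^2+225.3Z+1308<14000 .
\end{aligned}\tag{9}
$$

Now sum $V$ over the three axes. The sum is nonnegative, its mean grows by at most 42000 per unit of $\theta$, and it is at least $0.97R^4$ when the atom is lost. Dynkin's formula gives $0.97R^4\le V_0+42000\,\langle\theta_{\rm loss}\rangle$, where $V_0$ is the initial value of the sum. For an atom starting at rest at the center, $V_0=0$. In laboratory units,

$$\boxed{\ \langle t_{\rm loss}\rangle\ \ge\ \Big(\frac{R}{16.3\ \mathrm{mm}}\Big)^4\ \mathrm s\ }\tag{10}$$

A thermal initial state changes this bound negligibly at the beam sizes considered below.

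The bound exceeds the one-body lifetime of the metastable MOT [6] for $R\ge14$ mm, and that of the narrow-line MOT [8] for $R\ge21$ mm. At $R=30$ mm it is 11 s, during which an atom scatters $10^7$ photons on a line that otherwise allows about $10^3$. There $\kappa R$ is a quarter of $\Gamma/k_L$, so the linear force is still a reasonable model. No internal loss channel remains in the model. In particular, a 460-nm photon cannot ionize any of the levels involved.

The atom number also depends on loading and collisions, which we have not calculated. For a conditional estimate, take the loading rate $6\times10^7\ \mathrm{s^{-1}}$ of Ref. [8] and the two-body coefficient $1\times10^{-10}\ \mathrm{cm^3/s}$ of Ref. [6]. A Gaussian cloud with the size given by Eq. (6) has an effective volume of at least $0.09\ \mathrm{cm^3}$. The rate equation of Ref. [6] with an 11-s lifetime then gives about $2\times10^8$ atoms, nearly three times the number in Ref. [9]. Both borrowed inputs could differ in the new trap.

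Equation (10) is proved for the model of Eqs. (1) and (5), and it falls short of an experimental demonstration. The least certain inputs are the unmeasured $a^8D$ rates. Equation (2) still holds if each of their values of $u$ is lowered by 20%.

Larger errors can be absorbed by rescaling. Suppose that the rates out of any level are slower by a common factor of up to $f$. Divide $\Phi$ and the field gradient by $f$, and multiply the units of time and velocity by $f$. The same proof then applies, with 16.3 mm replaced by $f^{7/4}\times16.3$ mm.

We have neglected sub-Doppler forces and background gas. The main practical cost is the radiation itself. An open port at 1200 K emits $12\ \mathrm{W/cm^2}$, so the enclosure needs windows that reflect the infrared. The cloud is also much warmer than that of a narrow-line MOT.

In conclusion, thermal radiation is predicted to close the 460-nm cycle of Eu and to allow a ground-state MOT with a single laser wavelength. Within the model, the one-body lifetime grows at least as the fourth power of the beam size. For sufficiently wide beams it exceeds that of both existing Eu traps.

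The first experimental test should be the predicted 0.7-ms radiative lifetime of $a^8D_{11/2}$, which requires no heated enclosure. The same recycling would also support a mean deceleration of $\Phi\hbar k_L/M\simeq5\times10^3\ \mathrm{m/s^2}$ in broadband light. This suggests studying direct slowing of a ground-state beam.

---

[1] E. L. Raab, M. Prentiss, A. Cable, S. Chu, and D. E. Pritchard, Phys. Rev. Lett. **59**, 2631 (1987).

[2] J. J. McClelland and J. L. Hanssen, Phys. Rev. Lett. **96**, 143005 (2006).

[3] M. Lu, S. H. Youn, and B. L. Lev, Phys. Rev. Lett. **104**, 063001 (2010).

[4] L. Chomaz, I. Ferrier-Barbut, F. Ferlaino, B. Laburthe-Tolra, B. L. Lev, and T. Pfau, arXiv:2201.02672.

[5] Y. Miyazawa, R. Inoue, K. Nishida, T. Hosoya, and M. Kozuma, Opt. Commun. **392**, 171 (2017).

[6] R. Inoue, Y. Miyazawa, and M. Kozuma, Phys. Rev. A **97**, 061607(R) (2018).

[7] H. Matsui, Y. Miyazawa, R. Inoue, and M. Kozuma, arXiv:2104.13701.

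[8] Y. Miyazawa, R. Inoue, H. Matsui, K. Takanashi, and M. Kozuma, Phys. Rev. A **103**, 053122 (2021).

[9] Y. Miyazawa, R. Inoue, H. Matsui, G. Nomura, and M. Kozuma, Phys. Rev. Lett. **129**, 223401 (2022).

[10] J. R. Guest *et al.*, Phys. Rev. Lett. **98**, 093001 (2007).

[11] W. C. Martin, R. Zalubas, and L. Hagan, *Atomic Energy Levels: The Rare-Earth Elements*, NSRDS-NBS 60 (1978).

[12] G. Smith and B. G. Wybourne, J. Opt. Soc. Am. **55**, 121 (1965); Y. Bordarier, B. R. Judd, and M. Klapisch, Proc. R. Soc. A **289**, 81 (1965).

[13] NIST Atomic Spectra Database, transition probabilities of Eu I.

[14] P. D. Lett, W. D. Phillips, S. L. Rolston, C. E. Tanner, R. N. Watts, and C. I. Westbrook, J. Opt. Soc. Am. B **6**, 2084 (1989).

[15] H. J. Kushner, *Stochastic Stability and Control* (Academic Press, New York, 1967).
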